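\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\udd}{\mathrm d}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\leb}{leb}

\title{Invariant measures for linear equations with cylindrical L\'evy noise
and an arbitrary semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for a linear evolution equation
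with additive cylindrical L\'evy noise to have a stationary solution, for an
arbitrary strongly continuous semigroup on a Hilbert space, and we describe all
invariant measures. For bounded semigroups the condition on the drift reduces
to the existence of an equilibrium. This reduction fails at every unbounded
rate of growth, even for non-degenerate Gaussian noise. For self-adjoint
generators with arbitrary spectrum we obtain an explicit criterion. We also
find the optimal growth of the eigenvalues under which a single logarithmic
moment of the coordinates decides the question; this covers the heat equation
in every dimension.
\end{abstract}

\section{Introduction}

Cylindrical L\'evy processes, introduced by Applebaum and Riedle \cite{AR},
model noise with jumps which is too rough to take values in the state space.
We study the long-time behaviour of the stochastic Cauchy problem
\begin{equation}\label{eq.SCP}
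\udd Y(t)=AY(t)\ud t+B\ud L(t),\qquad t\ge0,
\end{equation}
where $A$ generates a $C_0$-semigroup $(T(t))_{t\ge0}$ on a separable Hilbert
space $V$, the process $L$ is a cylindrical L\'evy process on a separable
Hilbert space $U$, and $B\colon U\to V$ is bounded. We ask when
\eqref{eq.SCP} has an invariant probability measure. The only standing
assumption is that the equation has a solution.

In finite dimensions the answer is classical; see Zabczyk \cite{Zab} and Sato
and Yamazato \cite{SY}. Genuine L\'evy noise in Hilbert spaces was treated by
Chojnowska-Michalik \cite{CM,CMheat} and by Fuhrman and R\"ockner \cite{FR};
see also the survey \cite{App}. Van Gaans and van Neerven \cite{GN} studied
Gaussian noise with a constant drift for unstable semigroups, and Priola and
Zabczyk \cite{PZ} studied diagonal cylindrical noise. The closest work is that
of Kumar and Riedle \cite{KR}, which has two main results. The first gives four
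conditions which are sufficient for the existence of an invariant measure, and
necessary if the semigroup is stable. The second concerns self-adjoint
generators whose eigenvalues $-\lambda_k$ satisfy $\sum_k1/\lambda_k<\infty$,
and reduces the question to two logarithmic conditions. For the heat equation
this summability means that the space dimension is one.

We remove the stability hypothesis from the first result. One of the four
conditions turns out to be redundant. Another, the convergence of the drift
$c_t$ of the stochastic convolution, has to be replaced: the correct condition
is that some curve $t\mapsto T(t)x+c_t$ is bounded on a set of times of
positive upper density. It is natural to expect a simpler answer, namely that a
renormalised drift $b$ admits an equilibrium $Ax+b=0$. We prove this if the
semigroup is bounded or $A$ has closed range, and we disprove it in general,
with $\|T(t)\|$ growing as slowly as we please. In the counterexample a linear
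equation with non-degenerate Gaussian noise has an invariant measure, but no
Gaussian one. We then remove the summability hypothesis from the second result.
We give a criterion for self-adjoint generators which needs neither eigenvalues
nor a spectral gap. We also show that the first logarithmic condition of
\cite{KR} alone characterises existence for all noises if and only if
$\liminf\lambda_k/\log k>0$.

Several ingredients are not new. For genuine noise, the necessity of the
conditions on the Gaussian part and the jumps, and the factorisation of
invariant measures by a compactness argument, are known; see
\cite{CM,FR,Woo,OR}. What is new in the general theorem is the treatment of the
drift. For this we use a Krylov--Bogoliubov argument in the weak topology, as
in Maslowski and Seidler \cite{MS}. We also use the idea of Grivaux and
Matheron \cite{GM}, developed in \cite{GL}, that returns to a ball with
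positive density produce an invariant measure.

Section \ref{se.prelim} fixes notation. Section \ref{se.invariant} contains the
general characterisation, its form for bounded semigroups and the
counterexample. Section \ref{se.sa} treats self-adjoint semigroups and ends
with two examples on the heat equation.

\section{Preliminaries}\label{se.prelim}

The spaces $U$ and $V$ are real and separable. We fix an orthonormal basis
$(h_k)$ of $V$ and write $\pi_n$ for the orthogonal projection onto the span of
$h_1,\dots,h_n$. The open unit ball of $V$ is $B_V$, and $K_r$ is the closed
ball of radius $r$ about $0$. The image of a measure $\lambda$ under a map $F$
is $F\lambda$; for L\'evy measures we discard any mass at $0$. Characteristic
functions are denoted by $\varphi$.

A \emph{cylindrical L\'evy process} is a family of continuous linear maps
$L(t)\colon U\to L^0_P(\Omega;\R)$ such that $(L(t)u_1,\dots,L(t)u_n)_{t\ge0}$
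is a L\'evy process for all $u_1,\dots,u_n\in U$. It satisfies
$\varphi_{L(t)}=e^{t\Psi}$ with
\[
\Psi(u)=ia(u)-\tfrac12\scapro{Qu}{u}+\int_U\big(e^{i\scapro hu}-1
-i\scapro hu\1_{\{|\scapro hu|<1\}}\big)\,\mu(\udd h).
\]
Here $a\colon U\to\R$ is continuous but need not be linear, $Q$ is a positive
operator, and $\mu$ is a cylindrical L\'evy measure. By
\cite[Lemma 3.1]{Rie},
\begin{equation}\label{eq.K}
\sup_{\|u\|\le1}\int_U\big(\scapro hu^2\wedge1\big)\,\mu(\udd h)<\infty .
\end{equation}
Stochastic integrals with respect to $L$ are those of \cite{Rie}.

A L\'evy measure on $V$ is a Borel measure $\xi$ with $\xi(\{0\})=0$ and
$\int(\|h\|^2\wedge1)\,\xi(\udd h)<\infty$. For $c\in V$ and a positive trace
class operator $S$, let $[c,S,\xi]$ be the infinitely divisible law with
characteristic function
\[
v\mapsto\exp\Big(i\scapro cv-\tfrac12\scapro{Sv}v+\int_V\big(e^{i\scapro hv}-1
-i\scapro hv\1_{B_V}(h)\big)\,\xi(\udd h)\Big).
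\]
For a bounded operator $F$ on $V$ we have
$F[c,S,\xi]=[Fc+\kappa(F,\xi),FSF^*,F\xi]$, where
\[
\kappa(F,\xi):=\int_VFh\,\big(\1_{B_V}(Fh)-\1_{B_V}(h)\big)\,\xi(\udd h).
\]
Inspection of the integrand gives
\begin{equation}\label{eq.kappa}
\|\kappa(F,\xi)\|\le M\,\xi(\{\|h\|\ge1/M\})\qquad\text{if }M\ge1\vee\|F\|.
\end{equation}
Splitting off the large jumps and applying Chebyshev's inequality gives
\begin{equation}\label{eq.cheb}
[0,S,\xi](K_r^c)\le\xi(B_V^c)+r^{-2}\Big(\tr S+\int_{B_V}\|h\|^2\,\xi(\udd h)\Big).
\end{equation}
Finally, if two sequences of probability measures $(\alpha_n*\beta_n)$ and
$(\alpha_n)$ are relatively compact, then so is $(\beta_n)$; see
\cite[Th.~III.2.1]{Par}.

\section{Invariant measures}\label{se.invariant}

We recall the setting from \cite{KRcauchy} and \cite[Section 3]{KR}. Equation
\eqref{eq.SCP} has a weak solution if and only if $s\mapsto T(s)B$ is
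stochastically integrable on one, and then on every, interval $[0,t]$ with
$t>0$. \emph{We assume this throughout.} The law $\nu_t$ of
$\int_0^tT(s)B\ud L(s)$ has characteristic function
$v\mapsto\exp\int_0^t\Psi(B^*T^*(s)v)\ud s$. It equals $[c_t,S_t,\xi_t]$, where
\begin{align}
\scapro{c_t}v&=\int_0^ta(B^*T^*(s)v)\ud s+\int_V\scapro hv
\big(\1_{B_V}(h)-\1_{\{|\scapro hv|<1\}}\big)\,\xi_t(\udd h),\label{eq.ct}\\
S_t&=\int_0^tT(s)BQB^*T^*(s)\ud s,\notag
\end{align}
and $\xi_t$ agrees on cylindrical sets away from $0$ with the image of
$\leb|_{[0,t]}\otimes\mu$ under $(s,u)\mapsto T(s)Bu$. We have
$\nu_{t+s}=T(t)\nu_s*\nu_t$, and hence
\begin{equation}\label{eq.skew}
S_{t+s}=S_t+T(t)S_sT^*(t),\qquad \xi_{t+s}=\xi_t+T(t)\xi_s .
\end{equation}
In particular $S_t$ and $\xi_t$ increase with $t$. By monotone convergence,
\begin{equation}\label{eq.xit}
\int_V(\|h\|^2\wedge1)\,\xi_t(\udd h)=\int_0^t\sup_n\int_U
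\big(\|\pi_nT(s)Bu\|^2\wedge1\big)\,\mu(\udd u)\ud s ,
\end{equation}
which is continuous in $t$. The second integrand in \eqref{eq.ct} is bounded by
a multiple of $\|h\|^2\wedge1$. Therefore $t\mapsto c_t$ is weakly continuous,
and so it is measurable and locally bounded.

The transition semigroup is $P_tf(x)=\int f(T(t)x+h)\,\nu_t(\udd h)$. A
probability measure $\lambda$ is invariant for $(P_t)$, or \emph{stationary},
if $\lambda=T(t)\lambda*\nu_t$ for all $t\ge0$.

\begin{thm}\label{th.main}
Let $(T(t))_{t\ge0}$ be any $C_0$-semigroup. A stationary measure exists if and
only if the following three conditions hold:
\begin{enumerate}[{\rm(a)}]
\item there are $x\in V$ and $r>0$ such that
\begin{equation}\label{eq.D}
\limsup_{t\to\infty}\frac1t\leb\{s\in[0,t]:\|T(s)x+c_s\|\le r\}>0;
\end{equation}
\item the Gaussian part satisfies
\begin{equation}\label{eq.G}
\int_0^\infty\tr\big[T(s)BQB^*T^*(s)\big]\ud s<\infty;
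\end{equation}
\item the jumps satisfy
\begin{equation}\label{eq.J}
\sup_n\int_0^\infty\int_U\big(\|\pi_nT(s)Bu\|^2\wedge1\big)\,\mu(\udd u)\ud s<\infty.
\end{equation}
\end{enumerate}
In this case the stationary measures are exactly the measures $\beta*\nu$,
where $\nu$ is the infinitely divisible law of Lemma \ref{le.structure} and
$\beta$ is an invariant probability measure of the deterministic flow
\eqref{eq.flow}.
\end{thm}

Conditions \eqref{eq.G} and \eqref{eq.J} are conditions (b) and (c) of
\cite[Th.~3.6]{KR}. Condition (d) of that theorem is not needed. Its condition
(a), the convergence of $c_t$, implies \eqref{eq.D} with $x=0$.

By \eqref{eq.xit}, conditions \eqref{eq.G} and \eqref{eq.J} say that
$S_\infty:=\lim_tS_t$ is of trace class and that $\xi_\infty:=\sup_t\xi_t$ is a
L\'evy measure. When they hold, we define the \emph{renormalised drift} $b$ and
the flow of $x'=Ax+b$ by
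\begin{equation}\label{eq.flow}
b:=c_1+\kappa(T(1),\xi_\infty),\qquad \Phi_t(x):=T(t)x+\int_0^tT(s)b\ud s .
\end{equation}
We also put $\nu_t^\circ:=[0,S_t,\xi_t]$ for $t\in[0,\infty]$ and
$d_t:=c_t+\kappa(T(t),\xi_\infty)$ for $t\ge0$. The proof of
Theorem \ref{th.main} needs three lemmas.

\begin{lemma}\label{le.nec}
If a stationary measure exists, then \eqref{eq.G} and \eqref{eq.J} hold.
\end{lemma}

\begin{proof}
Let $\lambda$ be stationary. Since
$1-\operatorname{Re}\varphi_\lambda(v)\le2\lambda(K_r^c)
+\frac12\int_{K_r}\scapro hv^2\,\lambda(\udd h)$, there is a positive trace
class operator $R$ such that $|\varphi_\lambda(v)|\ge e^{-1}$ whenever
$\scapro{Rv}v\le1$. For these $v$ the inequality
$|\varphi_\lambda|\le|\varphi_{\nu_t}|$ gives
\[
\psi_t(v):=\tfrac12\scapro{S_tv}v+\int_V(1-\cos\scapro hv)\,\xi_t(\udd h)\le1 .
\]
As $\psi_t(nv)\le n^2\psi_t(v)$ for $n\in\N$, it follows that
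$\psi_t(v)\le2+2\scapro{Rv}v$ for all $v\in V$. We integrate this against the
standard Gaussian measure on $\pi_nV$ and obtain
\[
\tfrac12\tr(\pi_nS_t)+\int_V\big(1-e^{-\|\pi_nh\|^2/2}\big)\,\xi_t(\udd h)\le2+2\tr R .
\]
Now use $1-e^{-x/2}\ge(x\wedge1)/3$ and let $n$ and $t$ tend to infinity.
\end{proof}

\begin{lemma}\label{le.structure}
Assume \eqref{eq.G} and \eqref{eq.J}. Then $\nu_t^\circ\to\nu_\infty^\circ$
weakly as $t\to\infty$. With $y:=\int_0^1d_s\ud s$ and
$\nu:=[y,S_\infty,\xi_\infty]$ we have
\begin{equation}\label{eq.cocycle}
\Phi_t(0)=d_t+T(t)y-y\qquad\text{for all }t\ge0 .
\end{equation}
For a probability measure $\beta$, the measure $\beta*\nu$ is stationary if and
only if $\Phi_t\beta=\beta$ for all $t\ge0$.
\end{lemma}

\begin{proof}
We have $\nu_\infty^\circ=\nu_t^\circ*[0,S_\infty-S_t,\xi_\infty-\xi_t]$, and
the last factor tends to $\delta_0$ by \eqref{eq.cheb}. This proves the
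convergence. Letting $s\to\infty$ in \eqref{eq.skew} shows that
\begin{equation}\label{eq.almost}
T(t)\nu_\infty^\circ*\nu_t=\nu_\infty^\circ*\delta_{d_t}.
\end{equation}
Applying this twice, together with $\nu_{t+s}=T(t)\nu_s*\nu_t$, gives
$d_{t+s}=d_t+T(t)d_s$. The function $t\mapsto d_t$ is measurable and, by
\eqref{eq.kappa}, locally bounded. Hence $y$ is well defined, and since
$d_1=b$,
\[
d_t+T(t)y-y=\int_0^1(d_{t+s}-d_s)\ud s=\int_0^t(d_{s+1}-d_s)\ud s
=\int_0^tT(s)b\ud s .
\]
This is \eqref{eq.cocycle}. Combined with \eqref{eq.almost}, it yields
$T(t)(\beta*\nu)*\nu_t=\Phi_t\beta*\nu$. The last assertion follows because
$\varphi_\nu$ has no zeros.
\end{proof}

\begin{lemma}\label{le.KB}
If $\limsup_{t\to\infty}\frac1t\int_0^tP_s\1_{K_r}(x)\ud s>0$ for some $x\in V$
and $r>0$, then a stationary measure exists.
\end{lemma}

\begin{proof}
Choose $\delta>0$ and $t_n\to\infty$ such that the probability measures
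$m_n(C):=t_n^{-1}\int_0^{t_n}P_s\1_C(x)\ud s$ satisfy $m_n(K_r)\ge\delta$. In
the weak topology each ball $K_N$ is a compact metrisable space with the usual
Borel sets. Passing to a subsequence, we may assume that for every $N\in\N$ the
restrictions of $m_n$ to $K_N$ converge weakly on this space to a measure
$m^N$. Testing with non-negative continuous functions on $K_{N+1}$ shows that
$m^N\le m^{N+1}$. Thus $m:=\sup_Nm^N$ is a Borel measure on $V$ with
$\delta\le m(V)\le1$.

Fix $t\ge0$ and a sequentially weakly continuous function $f\colon V\to[0,1]$.
By dominated convergence, $P_tf$ is also sequentially weakly continuous. For
$\rho>0$ and integers $N$ and $N'\ge N\|T(t)\|+\rho$ we have
\[
\1_{K_N}P_tf\le P_t(f\1_{K_{N'}})+\nu_t(K_\rho^c).
\]
Moreover, $|\int P_tg\ud m_n-\int g\ud m_n|\le2t/t_n$ for every Borel function
$g\colon V\to[0,1]$. Integrating against $m_n$ and letting $n\to\infty$ gives
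\[
\int P_tf\ud m^N\le\int f\ud m^{N'}+\nu_t(K_\rho^c)\le\int f\ud m+\nu_t(K_\rho^c).
\]
Letting $\rho,N\to\infty$ we get $\int P_tf\ud m\le\int f\ud m$. The same
inequality for $1-f$ forces equality. Taking
$f=\frac12(1+\cos\scapro\cdot v)$ and $f=\frac12(1+\sin\scapro\cdot v)$ shows
that $T(t)m*\nu_t$ and $m$ have the same characteristic function. So $m/m(V)$
is stationary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}]
\emph{Sufficiency.} By Lemma \ref{le.structure} there is $\rho>0$ with
$\nu_s^\circ(K_\rho)\ge\frac12$ for all large $s$. If in addition
$\|T(s)x+c_s\|\le r$, then $P_s\1_{K_{r+\rho}}(x)\ge\frac12$. Hence
\eqref{eq.D} allows us to apply Lemma \ref{le.KB}.

\emph{Necessity.} Let $\lambda$ be stationary. Lemma \ref{le.nec} gives
\eqref{eq.G} and \eqref{eq.J}. Write
\[
\lambda=\beta_t*\nu_t^\circ,\qquad\beta_t:=T(t)\lambda*\delta_{c_t}.
\]
Choose $r$ and $t_0$ such that $\lambda(K_r)\ge\frac34$ and
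$\nu_t^\circ(K_r)\ge\frac34$ for $t\ge t_0$. The triangle inequality gives
\begin{equation}\label{eq.half}
\lambda\big(\{x:\|T(t)x+c_t\|\le2r\}\big)=\beta_t(K_{2r})\ge\tfrac12
\qquad\text{for }t\ge t_0 .
\end{equation}
By Fubini's theorem and Fatou's lemma,
\[
\int_V\limsup_{t\to\infty}\frac1t\leb\{s\le t:\|T(s)x+c_s\|\le2r\}\,\lambda(\udd x)\ge\tfrac12 ,
\]
which proves (a).

\emph{Description.} Since $(\nu_n^\circ)_{n\in\N}$ converges,
$(\beta_n)_{n\in\N}$ is relatively compact. A limit point $\beta'$ satisfies
$\lambda=\beta'*\nu_\infty^\circ=(\beta'*\delta_{-y})*\nu$. The last assertion
of Lemma \ref{le.structure} completes the proof.
\end{proof}

The simplest invariant measure of the flow is the point mass at an equilibrium,
that is, at a solution of $Ax+b=0$. For two large classes of semigroups nothing
else is needed.

\begin{thm}\label{th.bounded}
Assume \eqref{eq.G} and \eqref{eq.J}.
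\begin{enumerate}[{\rm(a)}]
\item The condition $b\in\Ran A$ is sufficient for the existence of a
stationary measure, and $b\in\overline{\Ran A}$ is necessary. In particular,
$b\in\Ran A$ is necessary and sufficient if $A$ has closed range, and
\eqref{eq.D} holds automatically if $A$ is surjective.
\item If $\sup_t\|T(t)\|<\infty$, then a stationary measure exists if and only
if $\sup_t\|c_t\|<\infty$, and if and only if $b\in\Ran A$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) If $Ax+b=0$, then $\delta_x*\nu$ is stationary. Conversely, let $\beta$ be
invariant for the flow and let $v\perp\Ran A$. Then $A^*v=0$, so that
$\scapro{\Phi_t(x)}v=\scapro xv+t\scapro bv$. No probability measure on $\R$ is
invariant under a non-trivial translation. Hence $\scapro bv=0$.

(b) Let $M:=\sup_t\|T(t)\|$ and suppose that $\lambda$ is stationary. The set
in \eqref{eq.half} meets $K_r$, so $\|c_t\|\le(M+2)r$ for $t\ge t_0$. Thus
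$(c_t)$ is bounded.

Now suppose that $(c_t)$ is bounded. By \eqref{eq.kappa} and
\eqref{eq.cocycle}, the orbit $(\Phi_t(0))$ is bounded. Its averages
$x_t:=t^{-1}\int_0^t\Phi_s(0)\ud s$ are then bounded, belong to the domain of
$A$, and satisfy $Ax_t+b=t^{-1}\Phi_t(0)\to0$. The graph of $A$ is weakly
closed, so a weak limit point $x$ of $(x_n)$ solves $Ax+b=0$. Part (a) closes
the circle of implications.
\end{proof}

Uniqueness does not depend on the noise. For Gaussian noise, compare \cite{vN}.

\begin{cor}\label{co.unique}
Suppose that a stationary measure exists. It is unique if and only if
$\delta_0$ is the only probability measure invariant under all $T(t)$. For a
bounded semigroup this holds if and only if the complexification of $A$ has no
eigenvalue in $i\R$.
\end{cor}

\begin{proof}
If $X_1$ and $X_2$ are independent with $\Phi$-invariant laws, then the law of
$X_1-X_2$ is $T$-invariant. If this law is $\delta_0$, the two laws coincide.
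Conversely, if $\gamma$ is $T$-invariant and $\lambda$ is stationary, then
$\gamma*\lambda$ is stationary. The equality $\gamma*\lambda=\lambda$ forces
$\varphi_\gamma=1$ near $0$, that is, $\gamma=\delta_0$.

An eigenvalue in $i\R$ yields a non-zero periodic orbit, which carries an
invariant measure. If there is no such eigenvalue and the semigroup is bounded,
then $t^{-1}\int_0^t|\scapro{T(s)x}v|\ud s\to0$ for all $x,v\in V$, by the
Jacobs--de Leeuw--Glicksberg theorem; see \cite[Ch.~III]{Eis}. For a
$T$-invariant $\gamma$, dominated convergence then gives
$\int(|\scapro xv|\wedge1)\,\gamma(\udd x)=0$ for all $v$.
\end{proof}

If $B=\mathrm{Id}$ and $L(t)=tf+W(t)$, where $f\in V$ and $W$ is a Wiener
process, then $c_t=\int_0^tT(s)f\ud s$ and $b=c_1\in f+\Ran A$. The remaining
examples of this section have this form.

\begin{example}
We use the isometries of Edelstein \cite{Ede}. Let $V$ be the complex space
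$\ell^2$, viewed as a real Hilbert space. Let $(Ax)_k=i\omega_kx_k$ with
$\omega_k=2\pi/k!$, and let $W=0$. If $f=Ax$ with $x\ne0$, then $\delta_{-x}$
is stationary although $c_t=T(t)x-x$ diverges. So the conditions of \cite{KR}
are not necessary in general. If $f=(i\omega_k)_k$, then
$c_t=(e^{i\omega_kt}-1)_k$ and $c_{n!}\to0$. But $f\notin\Ran A$, so there is
no stationary measure. Thus positive density in \eqref{eq.D} cannot be weakened
to boundedness along a sequence of times.
\end{example}

We now show that no weaker growth condition can replace boundedness in
Theorem \ref{th.bounded}(b).

\begin{thm}\label{th.counter}
Let $g\colon[0,\infty)\to(1,\infty)$ be non-decreasing and unbounded. There are
a separable Hilbert space $V$, a bounded operator $A$ with
$\|e^{tA}\|\le g(t)$ for all $t\ge0$, a vector $f\notin\Ran A$, and a
$V$-valued Wiener process $W$ with injective covariance, such that
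\[
\udd Y(t)=(AY(t)+f)\ud t+\udd W(t)
\]
has a stationary measure. No stationary measure of this equation has a finite
first moment; in particular, none is Gaussian.
\end{thm}

\begin{proof}
Put $\gamma:=\sqrt g$.

\emph{Step 1: a flow with an invariant measure but no equilibrium.} For
$k\in\N$ let $N=N_k:=2^k$ and consider the Fej\'er kernel
\[
F_k(\theta)=\frac{\sin^2(N\theta/2)}{N\sin^2(\theta/2)} .
\]
It is a trigonometric polynomial of degree $N-1$ with mean $1$. It satisfies
$0\le F_k\le N$ and $F_k(\pi)=0$. Let $H_k$ be the space of real trigonometric
polynomials of degree less than $N$ and mean $0$, with the Hilbert norm
\[
\|p\|^2:=p(0)^2+\frac1{2\pi N^4}\int_0^{2\pi}p(\theta)^2\ud\theta .
\]
Differentiation $D_k$ has no real eigenvalue on $H_k$, and
$e^{\theta D_k}p=p(\cdot+\theta)$. The element $p_k:=1-F_k(\cdot+\pi)$ of $H_k$
satisfies $\|p_k\|\ge p_k(0)=1$.

Let $\Theta_k$ be independent and uniformly distributed on $[0,2\pi)$, and put
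\[
X_k:=p_k-e^{\Theta_kD_k}p_k=F_k(\cdot+\pi+\Theta_k)-F_k(\cdot+\pi).
\]
Then $\|X_k\|^2\le F_k(\pi+\Theta_k)^2+N_k^{-2}$. Since
$F_k(\theta)\le\pi^2/(N\theta^2)$ for $|\theta|\le\pi$, we have
$P(F_k(\pi+\Theta_k)>N_k^{-1/2})\le N_k^{-1/4}$. By the Borel--Cantelli lemma,
$X:=(X_k)$ lies almost surely in $H:=\bigoplus_kH_k$.

Choose $t_k>0$ with $\gamma(t_k)\ge\max_\theta\|e^{\theta D_k}\|$, and then
$\omega_k>0$ so small that
\[
\exp(\omega_kt_k\|D_k\|)\le\gamma(0),\qquad\omega_k\|D_k\|\,\|p_k\|\le2^{-k}.
\]
Then $A_0:=\bigoplus_k\omega_kD_k$ is bounded and
$f_0:=(-\omega_kD_kp_k)_k\in H$. Distinguishing $t\le t_k$ and $t>t_k$ in each
block shows that $\|e^{tA_0}\|\le\gamma(t)$. On $H_k$, the flow of
$x'=A_0x+f_0$ is $x\mapsto p_k+e^{\omega_ktD_k}(x-p_k)$. It acts on $X_k$ by
replacing $\Theta_k$ with $\Theta_k+\omega_kt$, so it preserves the law of $X$.
A solution of $A_0x+f_0=0$ would have components $p_k$, which is impossible
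because $\|p_k\|\ge1$.

\emph{Step 2: making room for the noise.} Let $(e_n)_{n\ge0}$ be the standard
basis of $\ell^2$. Since $\gamma(0)>1$ and $\gamma(t)\to\infty$, we can choose
$\sigma_n>0$ for $n\ge1$ such that
\[
n\sigma_n\le2^{-n},\qquad n(1-e^{-\sigma_nt})\le2^{-n}(\gamma(t)-1)
\quad\text{for all }t\ge0 .
\]
Define a bounded operator $G$ by $Ge_0=0$ and $Ge_n=-\sigma_n(e_n+ne_0)$. Then
\[
e^{tG}e_0=e_0,\qquad e^{tG}e_n=e^{-\sigma_nt}e_n-n(1-e^{-\sigma_nt})e_0 ,
\]
so that $\|e^{tG}\|\le\gamma(t)$. The vectors $z_n:=e_0+e_n/n$ satisfy
$Gz_n=-\sigma_nz_n$. They have dense span because $z_n\to e_0$. Put
\[
V:=H\otimes\ell^2,\qquad A:=A_0\otimes I+I\otimes G,\qquad f:=f_0\otimes e_0 .
\]
Then $e^{tA}=e^{tA_0}\otimes e^{tG}$ has norm at most $g(t)$, and the law
$\beta$ of $X\otimes e_0$ is invariant for $x'=Ax+f$. Suppose that
$x=\sum_nx_n\otimes e_n$ solves $Ax+f=0$. For $n\ge1$ we get
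$(A_0-\sigma_n)x_n=0$, hence $x_n=0$. Then $A_0x_0+f_0=0$, contradicting
Step 1. So $f\notin\Ran A$.

\emph{Step 3: the noise.} The orbit of each vector $p\otimes z_n$ with
$p\in H_k$ decays exponentially. Choose a sequence $(w_i)$ of such vectors with
dense span, and numbers $q_i>0$ with
\[
\sum_iq_i\Big(\|w_i\|^2+\int_0^\infty\|e^{tA}w_i\|^2\ud t\Big)<\infty .
\]
The operator $Q:=\sum_iq_i\scapro\cdot{w_i}w_i$ is injective and of trace
class, and it satisfies \eqref{eq.G}. If $W$ has covariance $Q$, then
$\beta*[0,S_\infty,0]$ is stationary. Finally, the mean $m$ of a stationary
measure with finite first moment would satisfy
$m=e^{tA}m+\int_0^te^{sA}f\ud s$ for all $t$, and hence $Am+f=0$.
\end{proof}

\begin{remark}
In this example $(c_t)$ is unbounded, since otherwise the averaging argument in
the proof of Theorem \ref{th.bounded} would give an equilibrium. So both
criteria in Theorem \ref{th.bounded}(b) fail. A related phenomenon is known for
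linear maps: Steenbeck constructed a Hilbert space operator without eigenvalues
which preserves a non-trivial probability measure; see the account in
\cite{Zhao}.
\end{remark}

\section{The case of self-adjoint semigroups}\label{se.sa}

Replacing $L$ by $BL$, we may assume that $U=V$ and $B=\mathrm{Id}$. If the
semigroup is exponentially stable, then $A$ is surjective, and \eqref{eq.G}
follows from \eqref{eq.skew} because
$\tr S_\infty\le\tr S_1\sum_{n\ge0}\|T(n)\|^2$. By Theorem \ref{th.bounded},
condition \eqref{eq.J} alone is then necessary and sufficient. For self-adjoint
generators we can make all the conditions explicit, even without exponential
stability.

Let $A$ be self-adjoint and let the semigroup be stable, so that $-A$ is
positive and injective. Remark \ref{re.positive} reduces general self-adjoint
generators to this case. For $j\in\Z$ let $E_j$ be the spectral projection of
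$-A$ for $[2^j,2^{j+1})$, and let $V_j:=E_jV$. Then $V=\bigoplus_jV_j$ and
\begin{equation}\label{eq.block}
e^{-2^{j+1}s}\|v\|\le\|T(s)v\|\le e^{-2^js}\|v\|\qquad\text{for }v\in V_j .
\end{equation}
We measure the drift, the Gaussian part and the jumps of $L$ on $V_j$ by
\[
\alpha_j:=\sup_{v\in V_j,\ \|v\|\le1}|a(v)|,\quad q_j:=\tr(E_jQE_j),\quad
\gamma_j:=\int_V\big(\|E_ju\|^2\wedge1\big)\,\mu(\udd u).
\]
If the $V_j$ are finite dimensional, the integrals against $\mu$ here and below
are ordinary cylindrical integrals. In general they are integrals against the
genuine L\'evy measures provided by Lemma \ref{le.genuine}.

\begin{thm}\label{th.sa}
Let the semigroup be self-adjoint and stable. A stationary measure exists if
and only if
\begin{equation}\label{eq.log}
\sup_n\int_V\max_{|j|\le n}\frac{\log^+\|E_ju\|}{2^j}\,\mu(\udd u)<\infty
\end{equation}
and
\begin{equation}\label{eq.three}
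\sum_{j<0}\Big(\frac{\alpha_j^2}{4^j}+\frac{q_j}{2^j}+\frac{\gamma_j}{2^j}\Big)<\infty .
\end{equation}
The stationary measure is then unique. If $A$ has a spectral gap, then
\eqref{eq.log} alone is necessary and sufficient.
\end{thm}

\begin{lemma}\label{le.genuine}
Let $A$ be a self-adjoint generator and $E$ its spectral projection for a
bounded Borel set. For each $t\ge0$ the map $v\mapsto L(t)Ev$ is induced by a
$V$-valued random variable $EL(t)$. Consequently $EL(1)$ is infinitely
divisible, its Gaussian covariance $EQE$ is of trace class, and its L\'evy
measure extends $E\mu$.
\end{lemma}

\begin{proof}
For $m<n$ put $\pi_{m,n}:=\pi_n-\pi_m$ and
\[
\eta_m(s):=\sup_{n>m}\Big(\tr\big[\pi_{m,n}T(s)QT(s)\big]
+\int_V\big(\|\pi_{m,n}T(s)u\|^2\wedge1\big)\,\mu(\udd u)\Big).
\]
These functions decrease with $m$. By monotone convergence,
\[
\int_0^1\eta_m(s)\ud s=\tr\big[(I-\pi_m)S_1\big]
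+\int_V\big(\|h-\pi_mh\|^2\wedge1\big)\,\xi_1(\udd h),
\]
which tends to $0$ as $m\to\infty$. So we can fix $s\in(0,1)$ with
$\eta_m(s)\to0$.

Let $Z_k:=L(t)T(s)h_k$ and let $(Z_k')$ be an independent copy of $(Z_k)$. We
integrate the inequality
$1-|\varphi_{L(t)}(T(s)v)|^2\le-2t\operatorname{Re}\Psi(T(s)v)$ against the
standard Gaussian measure on $\pi_{m,n}V$ and let $n\to\infty$. This gives
\[
1-\mathbb E\exp\Big(-\frac12\sum_{k>m}(Z_k-Z_k')^2\Big)\le2t\,\eta_m(s).
\]
Hence $\sum_k(Z_k-Z_k')^2<\infty$ almost surely. By Fubini's theorem there are
real numbers $z_k$ with $\sum_k(Z_k-z_k)^2<\infty$ almost surely. For a finite
linear combination $v$ of the $h_k$ we have
\[
\sum_kz_k\scapro v{h_k}=L(t)T(s)v-\sum_k(Z_k-z_k)\scapro v{h_k}.
\]
Since $L(t)$ is continuous, the right side is bounded in probability, uniformly
in $\|v\|\le1$. Therefore $(z_k)\in\ell^2$, and $\sum_kZ_kh_k$ converges in $V$
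almost surely. Applying the bounded operator $Ee^{-sA}$ to this sum gives
$EL(t)$. The law of $EL(1)$ is the $n$-th convolution power of the law of
$EL(1/n)$, and its characteristics are read off from $\Psi(Ev)$.
\end{proof}

\begin{lemma}\label{le.twosided}
For $u\in V$ put $\ell(u):=\sup_j2^{-j}\log^+\|E_ju\|$ and
$w_j(u):=2^{-j}(\|E_ju\|^2\wedge1)$. Then
\[
\max\Big\{\frac{\ell(u)}2,\ \frac1{2e^4}\sum_{j\in\Z}w_j(u)\Big\}
\le\int_0^\infty\big(\|T(s)u\|^2\wedge1\big)\ud s\le2\ell(u)+\sum_{j\in\Z}w_j(u),
\]
and $\sum_{j\ge0}w_j(u)\le2e^4\int_0^1(\|T(s)u\|^2\wedge1)\ud s$.
\end{lemma}

\begin{proof}
By \eqref{eq.block} we have $\|T(s)u\|\ge1$ for
$0\le s<2^{-j-1}\log^+\|E_ju\|$. We also have
$\|T(s)u\|^2\ge e^{-4}\|E_ju\|^2$ on the interval $(2^{-j-1},2^{-j}]$, and these
intervals are disjoint. This proves all the lower bounds for the integrals. For
$s\ge2\ell(u)$ we have $\|E_ju\|^2\le e^{2^js}(\|E_ju\|^2\wedge1)$, and so
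\[
\|T(s)u\|^2\le\sum_je^{-2^js}\big(\|E_ju\|^2\wedge1\big).
\]
Integration gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.sa}]
By Theorems \ref{th.main} and \ref{th.bounded}, a stationary measure exists if
and only if \eqref{eq.G} and \eqref{eq.J} hold and $(c_t)$ is bounded. We treat
these conditions in turn.

\emph{The Gaussian part.} By \eqref{eq.block},
\[
q_j\int_0^te^{-2^{j+2}s}\ud s\le\tr(E_jS_tE_j)\le2^{-j-1}q_j .
\]
Taking $t=1$ shows that $\sum_{j\ge0}2^{-j}q_j$ is always finite. Letting
$t\to\infty$ shows that \eqref{eq.G} is equivalent to
$\sum_{j<0}2^{-j}q_j<\infty$.

\emph{The jumps.} The projections $E^n:=\sum_{|j|\le n}E_j$ commute with the
semigroup and increase to the identity. The L\'evy measure of $E^n\nu_t$ is
$E^n\xi_t=\int_0^tT(s)E^n\mu\ud s$. Hence
\[
\int_V(\|h\|^2\wedge1)\,\xi_t(\udd h)
=\sup_n\int_V\int_0^t\big(\|T(s)E^nu\|^2\wedge1\big)\ud s\,\mu(\udd u).
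\]
We apply Lemma \ref{le.twosided} to $E^nu$. Taking $t=1$ shows that
$\sum_{j\ge0}2^{-j}\gamma_j$ is always finite. Letting $t\to\infty$ shows that
\eqref{eq.J} holds if and only if \eqref{eq.log} holds and
$\sum_{j<0}2^{-j}\gamma_j<\infty$.

\emph{The drift.} Assume \eqref{eq.G} and \eqref{eq.J}, so that
$\sum_{j\in\Z}2^{-j}\gamma_j<\infty$. Write the law of $E_jL(1)$ as
$[b_j,E_jQE_j,\mu_j]$. Computing the drift of $E_j\nu_t$ in two ways gives
\begin{equation}\label{eq.twoways}
E_jc_t+\kappa(E_j,\xi_t)=\int_0^tT(s)b_j\ud s+\int_0^t\kappa(T(s),\mu_j)\ud s .
\end{equation}
The orbit of a vector $u\in V_j$ enters $B_V$ with norm $\|u\|\wedge1$ and then
decays at rate at least $2^j$. Therefore
\[
\int_0^\infty\|T(s)u\|^p\,\1_{B_V}(T(s)u)\ud s\le2^{-j}\big(\|u\|^p\wedge1\big)
\qquad\text{for }p=1,2 .
\]
For a contraction $F$, the integrand of $\kappa(F,\cdot)$ vanishes unless
$\|Fh\|<1\le\|h\|$. The case $p=1$ thus bounds the norm of the last term in
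\eqref{eq.twoways} by $2^{-j}\gamma_j$. The case $p=2$ and the Cauchy--Schwarz
inequality give
\[
\|\kappa(E_j,\xi_t)\|^2\le\xi_\infty(B_V^c)\int_V\|E_jh\|^2\,\1_{B_V}(E_jh)\,
\xi_\infty(\udd h)\le\xi_\infty(B_V^c)\,2^{-j}\gamma_j .
\]
It follows that
\begin{equation}\label{eq.error}
\sup_{t\ge0}\sum_{j\in\Z}\Big\|E_jc_t-\int_0^tT(s)b_j\ud s\Big\|^2<\infty .
\end{equation}
By the spectral theorem, $\|\int_0^tT(s)b_j\ud s\|$ lies between
$(1-e^{-2^jt})2^{-j-1}\|b_j\|$ and $2^{-j}\|b_j\|$. Taking $t=1$ in
\eqref{eq.error} shows that $\sum_{j\ge0}4^{-j}\|b_j\|^2<\infty$. Consequently
$(c_t)$ is bounded if and only if $\sum_{j<0}4^{-j}\|b_j\|^2<\infty$.

Finally, for $v\in V_j$ with $\|v\|\le1$, comparing the two truncations gives
\[
a(v)=\scapro{b_j}v+\int_{\{|\scapro uv|<1\le\|u\|\}}\scapro uv\,\mu_j(\udd u).
\]
Hence $|\alpha_j-\|b_j\||\le\gamma_j$. Since
$\sum_j(2^{-j}\gamma_j)^2<\infty$, we may replace $\|b_j\|$ by $\alpha_j$. This
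proves the equivalence. Uniqueness follows from Corollary \ref{co.unique}. If
there is a spectral gap, then \eqref{eq.three} has only finitely many non-zero
terms, all of them finite.
\end{proof}

\begin{remark}\label{re.positive}
Let $A$ be any self-adjoint generator, and let $E_+$ be its spectral projection
for $[0,\infty)$. Lemma \ref{le.genuine} applies to $E_+$, because $A$ is
bounded above. Since $\|T(s)v\|\ge\|v\|$ on $E_+V$, conditions \eqref{eq.G} and
\eqref{eq.J} force $E_+L(t)=tf_+$ for some $f_+\in E_+V$. The flow of
$x'=Ax+f_+$ on $E_+V$ has the same invariant measures as the reversed flow,
whose linear part is a contraction semigroup. By Theorem \ref{th.bounded}, a
stationary measure therefore exists if and only if $E_+L(t)=tf_+$ with
$f_+\in\Ran A$, and \eqref{eq.log} and \eqref{eq.three} hold.
\end{remark}

We turn to the setting of \cite[Section 4]{KR}. There is an orthonormal basis
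$(e_k)$ with $Ae_k=-\lambda_ke_k$, where $0<\lambda_1\le\lambda_2\le\cdots$ and
$\lambda_k\to\infty$. The question is when the spectral blocks in
\eqref{eq.log} can be replaced by single coordinates:
\begin{equation}\label{eq.coord}
\sup_n\int_V\max_{k\le n}\frac{\log^+|\scapro u{e_k}|}{\lambda_k}\,\mu(\udd u)<\infty .
\end{equation}
Theorem 4.1 of \cite{KR} assumes $\sum_k1/\lambda_k<\infty$ and requires a tail
condition in addition to \eqref{eq.coord}. For genuine noise,
Chojnowska-Michalik \cite{CMheat} only needs
$\sum_ke^{-\lambda_kt}/\lambda_k<\infty$ for some $t$, and it is remarked in
\cite{KR} that this also suffices for symmetric pure jump noise. That condition
is equivalent to $\liminf\lambda_k/\log k>0$. We show that it suffices for
every noise, without the tail condition, and that it is optimal.

\begin{thm}\label{th.coord}
\begin{enumerate}[{\rm(a)}]
\item If $\liminf_k\lambda_k/\log k>0$, then a stationary measure exists if and
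only if \eqref{eq.coord} holds.
\item If $\liminf_k\lambda_k/\log k=0$, then there is a compound Poisson
process $L$ in $V$ for which all the integrals in \eqref{eq.coord} vanish, but
no stationary measure exists.
\end{enumerate}
\end{thm}

\begin{proof}
The semigroup is exponentially stable, so only \eqref{eq.J} matters. We take
$h_k=e_k$ and write $u_k:=\scapro u{e_k}$ and
$M_n(u):=\max_{k\le n}\lambda_k^{-1}\log^+|u_k|$.

(a) For $0\le s<M_n(u)$ we have $\|\pi_nT(s)u\|\ge1$. Hence \eqref{eq.J}
implies \eqref{eq.coord}. For the converse, choose $s_0>0$ with
$\sum_ke^{-2\lambda_ks_0}<\infty$. Since
$|u_k|\le e^{\lambda_kM_n(u)}(|u_k|\wedge1)$ for $k\le n$, we have
\[
\|\pi_nT(M_n(u)+r)u\|^2\le\sum_{k\le n}e^{-2\lambda_kr}(u_k^2\wedge1)
\qquad\text{for }r\ge0 .
\]
Splitting the time integral at $s_0+M_n(u)$ gives
\[
\int_{s_0}^\infty\big(\|\pi_nT(s)u\|^2\wedge1\big)\ud s
\le M_n(u)+\sum_{k\le n}\frac{e^{-2\lambda_ks_0}}{2\lambda_k}(u_k^2\wedge1).
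\]
By \eqref{eq.coord} and \eqref{eq.K}, the $\mu$-integral of the right side is
bounded in $n$. The contribution of $[0,s_0]$ to \eqref{eq.J} is finite by
\eqref{eq.xit}.

(b) Choose $k_n$ with $\log k_n\ge2^{n+1}\lambda_{k_n}$. Put
$v_n:=e_1+\dots+e_{k_n}$ and $\mu:=\sum_n2^{-n}\delta_{v_n}$. No coordinate of
$v_n$ exceeds $1$, so the integrals in \eqref{eq.coord} vanish. On the other
hand, $\|T(s)v_n\|^2\ge k_ne^{-2\lambda_{k_n}s}\ge1$ for $s\le2^n$. Thus the
left side of \eqref{eq.J} is at least $\sum_n2^{-n}2^n=\infty$.
\end{proof}

\begin{example}
Let $A$ be the Dirichlet Laplacian on a bounded smooth domain
$\mathcal O\subseteq\R^d$. By Weyl's law $\lambda_k\asymp k^{2/d}$, so
Theorem \ref{th.coord}(a) applies for every $d$. For instance, let
$(s_i,x_i,z_i)$ be the points of a Poisson process on
$[0,\infty)\times\mathcal O\times\R$ with intensity
$\udd s\ud x\,\rho(\udd z)$, where $\rho$ is finite and not necessarily
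symmetric. Then $L(t)u:=\sum_{s_i\le t}z_iu(x_i)$ defines a cylindrical L\'evy
process on $L^2(\mathcal O)$. The equation has a solution, because the
stochastic convolution is a finite sum of heat kernels. Condition
\eqref{eq.coord} reads
\[
\int_{\mathcal O}\int_\R\sup_k\frac{\log^+|ze_k(x)|}{\lambda_k}\,\rho(\udd z)\ud x<\infty .
\]
The bound $\|e_k\|_\infty\le C\lambda_k^{d/4}$ and the term $k=1$ show that a
stationary measure exists if and only if $\int\log^+|z|\,\rho(\udd z)<\infty$.
\end{example}

\begin{example}
Without a spectral gap, logarithmic moments no longer suffice. Let $A=\Delta$
on $L^2(\R^d)$ and $L(t)=Z(t)g$. Here $g\in L^1\cap L^2$ has non-zero integral,
and $Z$ is a real compound Poisson process with L\'evy measure $\rho\ne0$. By
Plancherel's theorem, $g_j:=\|E_jg\|\asymp2^{jd/4}$ as $j\to-\infty$.

The sum $\sum_{j<0}2^{-j}(z^2g_j^2\wedge1)$ is infinite for all $z\ne0$ if
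$d\le2$. If $d\ge3$, it is locally bounded in $z$ and comparable to $|z|^{4/d}$
for large $|z|$. So $d\ge3$ and $\int|z|^{4/d}\,\rho(\udd z)<\infty$ are
necessary. Assume both. Then \eqref{eq.log} holds, since its integrand is at
most $C(1+|z|^{4/d})$. With $m(r):=\int_{|z|<r}z\,\rho(\udd z)$ we have
$\|b_j\|=g_j|m(1/g_j)|$, so the remaining condition is
\[
\sum_{j<0}2^{j(d/2-2)}\,m(1/g_j)^2<\infty .
\]
Summing geometric series under the integral shows that it is automatic for
$d\ge5$, and equivalent to $\int z\,\rho(\udd z)=0$ for $d=3$. For $d=4$ it is
equivalent to $\sum_{n\ge1}m(2^n)^2<\infty$, because the differences
$m(1/g_j)-m(2^{-j})$ are summable.
\end{example}

\end{document}
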